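\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\proof{\noindent{\bf Proof:}\ }
\def\qed{\hfill$\Box$\medskip}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\bs{\boldsymbol{\sigma}}

\begin{document}

\title{\bf Limit Theorems For The $p$-Spin Glass At The Critical Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson-Dirichlet distribution $PD(\alpha,0)$ with $\alpha$ close to one describes the infinite random energy model just below its critical temperature. We study the transition itself, at finite size, in the Ising $p$-spin glass for every $p\geq3$. The critical window has width $N^{-1/2}$. Inside it, the ratio of the partition function to its mean converges to an explicit constant, which is $1/2$ at the critical point. The Gibbs measure splits into valleys whose weights behave like $PD(\alpha,0)$ with $1-\alpha$ an explicit multiple of $N^{-1/2}$. We obtain a Poisson limit for the weights, exact asymptotics for the probability of any given number of macroscopic valleys, and a large deviation principle whose rate function counts these valleys. The results also give the optimal detection and estimation errors for the spiked tensor with Rademacher prior at its threshold.

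\vspace*{.125in}\noindent{\it Keywords:} $p$-spin glass, Critical window, Large deviations, Poisson-Dirichlet distribution, Random energy model, Spiked tensor.

\vspace*{.125in}\noindent{\it AMS subject classifications:} Primary 60F10, 82B44; secondary 60F05.
\end{abstract}

\section{Introduction}

Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a Poisson process of rate one. For $0<\alpha<1$, the Poisson-Dirichlet distribution $PD(\alpha,0)$ is the law of the sequence $\Gamma_i^{-1/\alpha}/\sum_j\Gamma_j^{-1/\alpha}$, $i\geq1$, on the compact space
\[
\nabla_\infty=\Big\{(u_1,u_2,\ldots):u_1\geq u_2\geq\cdots\geq0,\ \sum_iu_i\leq1\Big\}
\]
with the product topology. It is the limit law of the ranked Gibbs weights in Derrida's random energy model (REM) at temperature $\alpha T_c$. Feng, Gao and Zhou \cite{FGZ}, continuing \cite{FZ}, let $\alpha$ tend to one in order to see how the frozen phase is born. They showed that the weights divided by $1-\alpha$ converge to $(1/\Gamma_i)_{i\geq1}$. They also proved a large deviation principle for the associated Pitman-Yor process, with speed $-\log(1-\alpha)$ and a rate function that counts atoms. In their interpretation the atoms are the energy valleys that appear at the transition.

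That analysis sends the size of the system to infinity before the temperature approaches $T_c$, and it concerns independent energies. Here we remove both restrictions for the spin glass from which the REM was derived \cite{Der}. Fix $p\geq3$, let $\Sigma_N=\{-1,1\}^N$, and let $g$ be a tensor of $N^p$ independent standard normal variables. The Hamiltonian, the partition function and the Gibbs measure are
\[
H(\sigma)=N^{(1-p)/2}\,g\cdot\sigma^{\otimes p},\qquad Z_N=\sum_{\sigma\in\Sigma_N}e^{\beta H(\sigma)},\qquad G(\sigma)=\frac{e^{\beta H(\sigma)}}{Z_N}.
\]
The covariance of $H$ is $NR(\sigma,\tau)^p$, where $R(\sigma,\tau)=\sigma\cdot\tau/N$ is the overlap. The REM is the case $p=\infty$. With $z$ standard normal, put
\[
\psi(h)=\E\log\cosh(h+\sqrt hz)-\frac h2,\qquad
f_\beta(m)=\psi(\beta^2pm^{p-1})-\frac{\beta^2}{2}(p-1)m^p .
\]
The critical inverse temperature is $\beta_c=\sup\{\beta:f_\beta\leq0\mbox{ on }[0,1]\}$. We will see that $f_{\beta_c}$ has a single zero $q$ in $(0,1]$. Define $h_c=\beta_c^2pq^{p-1}$ and
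\begin{equation}\label{av}
a=\beta_cq^p,\qquad v^2={\rm Var}\big(\log\cosh(h_c+\sqrt{h_c}z)\big)-\beta_c^2(p-1)q^p .
\end{equation}
Throughout the paper $\beta=\beta_N$ satisfies $\sqrt N(\beta_N-\beta_c)\to\lambda\in\mathbb{R}$, and $\Phi$ is the standard normal distribution function. Our first result, Theorem~\ref{tZ}, is that
\[
\frac{Z_N}{\E Z_N}\longrightarrow\Phi\Big(-\frac{a\lambda}{v}\Big)\quad\mbox{in probability}.
\]
The second, Theorems~\ref{tP} and \ref{tLD}, is that $G$ splits into nearly orthogonal valleys whose weights behave like $PD(1-\kappa_N,0)$, where
\begin{equation}\label{kappa}
\kappa_N=\frac{1}{v\sqrt N}\,\frac{\Phi'(a\lambda/v)}{\Phi(-a\lambda/v)}.
\end{equation}
This holds for typical and for rare events. The weights divided by $\kappa_N$ converge in law to $(1/\Gamma_i)_{i\geq1}$, and the probability of $J$ macroscopic valleys is asymptotic to an explicit multiple of $\kappa_N^J$.

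The transition of this model was described in the physics literature in \cite{GM,Gar}. For the REM, Bovier, Kurkova and L\"owe \cite{BKL} found the limit $1/2$ at $\beta_c$, together with the fluctuations around it. For finite $p$, Gaussian fluctuations in part of the high temperature phase are obtained in \cite{BKL,BS}. Chen \cite{Chen} identified $\beta_c$ as the detection threshold for a spiked tensor: $Z_N/\E Z_N$ tends to one for fixed $\beta<\beta_c$ and to zero for fixed $\beta>\beta_c$. See \cite{LML,JLM} for related thresholds. Below the critical temperature, Talagrand \cite{Tal} studied the pure states and their Poisson-Dirichlet weights for large $p$, and Y.~Zhou \cite{Zhou} analysed the Parisi measure. To our knowledge, for finite $p$ neither the limit of $Z_N/\E Z_N$ nor the weights were known at $\beta_c$.

The proofs use several existing ideas. Planting a configuration to study the cluster around it goes back to \cite{AC}, and is applied to spin glasses in \cite{EMS}. Bounding the planted model at fixed overlap by Guerra's interpolation \cite{Gue} follows El Alaoui and Krzakala \cite{EK}. Interpolating characteristic functions is due to Guerra and Toninelli \cite{GT}, and the use of Gaussian concentration around a set where a gradient is small is modelled on Talagrand's lower tail bound \cite{Tal}. What is needed in addition is the free energy of a single valley to precision $o(\sqrt N)$, at a temperature where the valley does not dominate, and a joint local limit theorem for several valleys.

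Section 2 collects facts about the critical point, planting and valleys. Section 3 proves a central limit theorem for the weight of one valley and deduces the limit of the partition function. Section 4 treats the Gibbs measure. The application to spiked tensors and some remarks are in Section 5.

\section{Critical Point and Planted Representation}

The letters $c,C$ denote positive constants, and estimates are meant for large $N$. A quantity is {\it negligible} if it is $o(N^{-k})$ for every $k$. Put
\[
F(h)=\E\tanh(h+\sqrt hz),\qquad D_u(x)=x^p-pu^{p-1}x+(p-1)u^p .
\]

\begin{lemma}\label{lq}
The function $f_{\beta_c}$ is nonpositive on $[0,1]$ and has exactly one zero $q$ in $(0,1]$. We have $q=F(h_c)$, $1/2<q<1$ and $f_{\beta_c}''(q)<0$. Moreover $D_u\geq0$ on $[-1,1]$ for all $u$ in a neighbourhood of $q$.
\end{lemma}
\proof Let $Y=h+\sqrt hz$. Its density relative to that of $\sqrt hz$ is $e^{y-h/2}$, so $\E\chi(Y)=\E[\chi(Y)\tanh Y]$ for odd $\chi$. Together with $\frac{d}{dh}\E\chi(Y)=\E(\chi'+\chi''/2)(Y)$ this gives
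\[
\psi'=\frac F2,\qquad 1-F=\E\cosh^{-2}Y,\qquad F'=\E\cosh^{-4}Y=e^{-h/2}\,\E\cosh^{-3}(\sqrt hz).
\]
Hence $(1-F)^2\leq F'\leq1$, $\psi$ is strictly convex, and
\[
f_\beta'(m)=\frac{\beta^2}{2}p(p-1)m^{p-2}\big(F(\beta^2pm^{p-1})-m\big).
\]
Since $F(h)\leq h$, the function $f_\beta$ decreases strictly while $\beta^2pm^{p-2}<1$. Also $f_\beta(0)=0$ and $f_\beta(1)>\beta^2/2-\log2$. Thus $0<\beta_c^2\leq2\log2$, and by compactness $f_{\beta_c}$ is nonpositive and has a zero $q$ in $(0,1]$. As $f_{\beta_c}'(1)<0$, we get $q<1$ and $q=F(h_c)$.

The last formula for $F'$ can be written as
\[
e^sF'(e^s)=\sqrt{2/\pi}\int_{\mathbb R}\exp\Big\{\frac s2+y-\frac{e^s}{2}-\frac{e^{2y-s}}{2}-3\log\cosh e^y\Big\}dy .
\]
The exponent is concave in $(s,y)$. By Pr\'ekopa's theorem $e^sF'(e^s)$ is log-concave, and so is its integral $F(e^s)$. Therefore $f_{\beta_c}'(e^s)$ has the sign of the concave function $\log F(\beta_c^2pe^{(p-1)s})-s$. This function vanishes at $\log q$ and is positive somewhere to the left of it, because $f_{\beta_c}$ is negative near $0$. So $\log q$ is the right end of its interval of positivity, and its derivative there is negative. This proves uniqueness and $f_{\beta_c}''(q)<0$.

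The equation $f_{\beta_c}(q)=0$ reads
\begin{equation}\label{maxwell}
\int_0^{h_c}F(s)\,ds=\frac{p-1}{p}h_cq .
\end{equation}
Substituting $u=F(s)$ gives $\int_0^q(u-2q/3)\omega(u)du\geq0$, where $1\leq\omega(u)\leq(1-u)^{-2}$. If $q\leq1/2$, the integral would be strictly less than $-2q^2/9+4q^2/18=0$. Hence $q>1/2$.

By convexity $D_u\geq0$ on $[0,1]$, and on $[-1,1]$ if $p$ is even. For odd $p$, $D_u$ is concave on $[-1,0]$, so it is enough to check that $D_q(-1)=pq^{p-1}+(p-1)q^p-1>0$. For $p=3$ this follows from $q>1/2$. For $p\geq5$, the bound $F(s)\leq\min(s,q)$ in (\ref{maxwell}) gives $h_c\geq pq/2>5/4$, and
\[
pq^{p-1}+(p-1)q^p=\frac{h_c}{\beta_c^2}\Big(1+\frac{p-1}{p}q\Big)>\frac{5/4}{2\log2}\cdot\frac75>1 .
\]
\qed

Set
\[
w(\sigma)=2^{-N}e^{\beta H(\sigma)-\beta^2N/2},\qquad L=w(\Sigma_N)=Z_N/\E Z_N,
\]
where $w$ is regarded as a measure. Under the {\it planted law} $\Q$, the point $\sigma$ is uniform and $g$ is an independent standard Gaussian tensor plus $\beta N^{(1-p)/2}\sigma^{\otimes p}$. Completing the square shows that for $\Theta\geq0$,
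\begin{equation}\label{plant}
\E\sum_\sigma w(\sigma)\Theta(g,\sigma)=\E_\Q\,\Theta(g,\sigma).
\end{equation}

Fix $r\in(1/2,q)$. Let $\bar R=R$ for odd $p$ and $\bar R=|R|$ for even $p$, and put
\[
B(\sigma)=\{\tau:\bar R(\sigma,\tau)\geq r\},\qquad W(\sigma)=w(B(\sigma)).
\]
By the triangle inequality for the Hamming distance,
\begin{equation}\label{tri}
\bar R(\tau,\tau')\geq2r-1>0\quad\mbox{whenever }\tau,\tau'\in B(\sigma).
\end{equation}
Draw independent points $\pi_1,\pi_2,\ldots$ from $G$, and give each $\sigma$ the label $\min\{k:\pi_k\in B(\sigma)\}$. The classes of points with equal labels are the {\it valleys}, and $C(\sigma)$ denotes the valley containing $\sigma$. This is a version of the pivot rule of \cite{ACN}. For even $p$ a valley contains both $\sigma$ and $-\sigma$.

\begin{lemma}\label{lpivot}
Apply this construction to any probability $G$ with full support, with either $R$ or $|R|$ as $\bar R$. Let $A(\sigma)=\{\tau:2r-1\leq\bar R(\sigma,\tau)<r\}$ and $\delta(\sigma)=\min\{1,G(A(\sigma))/G(B(\sigma))\}$. Then
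\[
\E_\pi\sum_\sigma G(\sigma)\min\Big\{1,\frac{G(C(\sigma)\triangle B(\sigma))}{G(B(\sigma))}\Big\}\leq4\sum_\sigma G(\sigma)\delta(\sigma).
\]
\end{lemma}
\proof By (\ref{tri}), the set $B(\sigma)\cup A(\sigma)$ contains $C(\sigma)$, and contains $B(\tau)$ for each $\tau\in B(\sigma)$. Such a $\tau$ has the label of $\sigma$ unless the first $\pi_k$ in $B(\sigma)\cup B(\tau)$ falls in $B(\sigma)\triangle B(\tau)$, which has probability at most $\delta(\sigma)+\delta(\tau)$. If $\delta(\sigma)<1$, then $G(B(\tau))\leq2G(B(\sigma))$, so the mean of the minimum is at most
\[
2\delta(\sigma)+2\sum_{\tau\in B(\sigma)}\frac{G(\tau)\delta(\tau)}{G(B(\tau))}.
\]
This bound is trivial if $\delta(\sigma)=1$. Multiply by $G(\sigma)$ and sum over $\sigma$.\qed

We use two standard facts about a function $\Theta$ of a standard Gaussian vector \cite{Pis}. If $\Theta$ is $K$-Lipschitz, then $\P\{|\Theta-\E\Theta|\geq x\}\leq2e^{-x^2/2K^2}$. Also $\|\Theta-\E\Theta\|_k\leq C_k\|\,|\nabla\Theta|\,\|_k$ for $k\geq2$. Every logarithm of a partial partition function below is $C\sqrt N$-Lipschitz. For odd $p$ we also need Talagrand's positivity principle.

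\begin{theorem}\label{tpos}{\rm(Talagrand; in this form, Panchenko \cite{Pan})}
For each $\ep>0$ there is a random function $\zeta$ on $\Sigma_N$ with the following properties. It is a mixture of centred Gaussian fields whose variances are bounded by a constant depending only on $\ep$. For every probability $\nu$ on $\Sigma_N$, two independent samples from the probability proportional to $e^\zeta\nu$ have overlap at most $-\ep$ with probability at most $\ep$, after averaging over $\zeta$.
\end{theorem}

From now on $\mathbf z$ is a standard Gaussian vector in $\mathbb R^N$. The next lemma is Guerra's replica symmetric bound.

\begin{lemma}\label{lguerra}
Let $\nu$ be a nonzero finite measure on $\Sigma_N$, $u\in[0,1]$, $b\geq0$ bounded, and $k=bpu^{p-1}$. Then, uniformly in $\nu$, $u$ and $b$,
\[
\E\log\int e^{\sqrt bH(\rho)-bN/2}d\nu\leq\E\log\int e^{\sqrt k\,\mathbf z\cdot\rho-kN/2}d\nu+\frac{bN}{2}(p-1)u^p+o(N).
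\]
The error term can be omitted if $D_u\geq0$ on $[-1,1]$.
\end{lemma}
\proof Replace $(b,k)$ by $(sb,(1-s)k)$ and add the two exponents. By Gaussian integration by parts, the $s$-derivative of the mean logarithm is $\frac{bN}{2}\{(p-1)u^p-\E\la D_u(R_{12})\ra\}$, where $R_{12}$ is the overlap of two samples. This proves the last assertion. In general add an independent $\zeta$ from Theorem~\ref{tpos} to the exponent. The two ends change by at most $C(\ep)$, and $\E\la D_u(R_{12})\ra\geq-C\ep$ because $D_u\geq0$ on $[0,1]$.\qed

\section{Limit Theorems for the Partition Function}

\subsection{Estimates for the Planted Model}

The aim of this subsection is the law of $W(\sigma)$ under $\Q$. Let $\sigma$ be uniform and independent of the centred field $H$ and of $\mathbf z$. Write $m(\rho)=R(\sigma,\rho)$, $h=\beta^2pq^{p-1}$ and $D=D_q$. For $0\leq t\leq1$ define
\begin{align*}
w_t(\rho)=2^{-N}\exp\Big\{&\sqrt t\beta H(\rho)+t\beta^2N\big(m(\rho)^p-\tfrac12\big)\\
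&+\sqrt{(1-t)h}\,\mathbf z\cdot\rho+(1-t)hN\big(m(\rho)-\tfrac12\big)\Big\}.
\end{align*}
Then $(w_1,\sigma)$ has the law of $(w,\sigma)$ under $\Q$. After normalization, $w_t$ is the conditional law of $\sigma$ given the observations $g+\sqrt t\beta N^{(1-p)/2}\sigma^{\otimes p}$ and $\mathbf z+\sqrt{(1-t)h}\,\sigma$. By symmetry we may condition on $\sigma$ when computing expectations. For each of the $N+1$ possible values $m$, put
\begin{gather*}
X_t(m)=\log w_t\{\rho:m(\rho)=m\},\qquad X_t=\log w_t\{\rho:m(\rho)\geq r\},\\
\mu_t=\psi(h)-\frac{t\beta^2}{2}(p-1)q^p .
\end{gather*}
Note that $\mu_1=f_\beta(q)=a\lambda N^{-1/2}+o(N^{-1/2})$, since $\partial_\beta f_\beta(q)=a$ at $\beta_c$.

Let $\la\cdot\ra_t$ denote the average over two independent samples $\rho^1,\rho^2$ from $w_t$ restricted to $\{m\geq r\}$ and normalized. Write $m_1=m(\rho^1)$ and $R_{12}=R(\rho^1,\rho^2)$. Since $\beta^2x^p-hx=\beta^2(D(x)-(p-1)q^p)$, Gaussian integration by parts gives, for $\chi$ with two bounded derivatives,
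\begin{align}\label{ibp}
\frac{d}{dt}\E\chi(X_t-N\mu_t)={}&N\beta^2\,\E\big[\chi'\,\la D(m_1)-\tfrac12D(R_{12})\ra_t\big]\nonumber\\
&+\frac{N\beta^2}{2}\E\big[\chi''\,\big(\la D(R_{12})\ra_t-(p-1)q^p\big)\big].
\end{align}
Here $\chi'$ and $\chi''$ are evaluated at $X_t-N\mu_t$. The same formula holds without the restriction to $\{m\geq r\}$.

\begin{lemma}\label{lslice}
{\rm(i)} For each $\ep>0$ there is $c>0$ such that
\begin{equation}\label{gap}
\E X_t(m)\leq N(\mu_t-c)
\end{equation}
whenever $t\in[0,1]$, $m\geq\ep$ and $|m-q|\geq\ep$. If $p$ is odd, this also holds for $t=1$ and $m\leq-\ep$. For each fixed $t<1$ it holds for all $m$ with $|m-q|\geq\ep$, with $c$ depending on $t$.

{\rm(ii)} For all $m\geq r$, \ $\E X_1(m)\leq N\mu_1+C-cN(m-q)^2$.
\end{lemma}
\proof Let $m\geq0$ and $k=t\beta^2pm^{p-1}+(1-t)h$. Apply Lemma~\ref{lguerra} with $u=m$ and $b=t\beta^2$, conditionally on $\mathbf z$. Multiply each term of the resulting sum by $e^{(k+y)N(m(\rho)-m)}=1$, and then extend the sum to all $\rho$. Since
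\[
\E\log\cosh(k+y+\sqrt kz)\leq\psi(k)+k/2+yF(k)+y^2/2,
\]
the choice $y=m-F(k)$ gives $\E X_t(m)\leq N\Lambda_t(m)+o(N)$, where
\[
\Lambda_t(m)=\psi(k)-\frac{t\beta^2}{2}(p-1)m^p-\frac12(F(k)-m)^2 .
\]
Take $\beta=\beta_c$ for a moment. Convexity of $\psi$ gives
\[
\Lambda_t(m)\leq tf_{\beta_c}(m)+(1-t)\psi(h)\leq\mu_t .
\]
If $m\neq q$, then $\Lambda_t(m)<\mu_t$ except at $(t,m)=(1,0)$. This follows from the square term when $t=0$, from strict convexity when $0<t<1$, and from Lemma~\ref{lq} when $t=1$. The map $\rho\mapsto-\rho$ shows that
\[
\E X_t(-m)=\E X_t(m)-N\big\{t\beta^2(m^p-(-m)^p)+2(1-t)hm\big\}.
\]
Part (i) follows by continuity in $(\beta,t,m)$ and compactness.

For $m$ near $q$ there is no $o(N)$ term, by Lemmas~\ref{lq} and \ref{lguerra}, and so $\E X_1(m)\leq Nf_\beta(m)$. Since $f_\beta'(q)=O(N^{-1/2})$ and $f_\beta''\leq-c$ near $q$, this gives (ii) for such $m$. The other $m\geq r$ are covered by (i).\qed

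Without the restriction, $m_1$ and $R_{12}$ have the same law by Bayes' formula. We show next that this symmetry survives the restriction, even when $\{m\geq r\}$ has very small posterior mass.

\begin{lemma}\label{lnish}
Uniformly in $t\in[0,1]$ and in functions $|\chi|\leq1$,
\[
\big|\E\la\chi(R_{12})\ra_t-\E\la\chi(m_1)\ra_t\big|\leq e^{-cN}.
\]
Moreover $X_0-\log w_0(\Sigma_N)\to0$ in $L^1$.
\end{lemma}
\proof We have $\E\log w_0(\Sigma_N)=N\mu_0$. The unrestricted form of (\ref{ibp}) with $\chi(x)=x$, the symmetry just mentioned, and $D\geq0$ give $\E\log w_t(\Sigma_N)\geq N\mu_t$. Fix $t<1$. By (\ref{gap}) and concentration, the set $\{m<r\}$ carries a fraction at most $e^{-cN}$ of the mass of $w_t$, with probability at least $1-e^{-cN}$. As the logarithms have second moments $O(N^2)$, we get $X_t-\log w_t(\Sigma_N)\to0$ in $L^1$. The functions $t\mapsto\E X_t/N$ are uniformly Lipschitz by (\ref{ibp}). Hence $\E X_t\geq N\mu_t-o(N)$ uniformly on $[0,1]$.

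Apply Lemma~\ref{lpivot} to the normalized $w_t$ with $\bar R=R$. By the bound just proved, (\ref{gap}) and concentration, $\E\delta(\sigma)\leq e^{-cN}$ uniformly in $t$. Since $\sigma$ is a sample from the posterior, the posteriors conditioned on $C(\sigma)$ and on $\{m\geq r\}$ are at mean total variation distance at most $4e^{-cN}$. Given the observations, the points $\pi_k$ and the set $C(\sigma)$, the law of $\sigma$ is the posterior conditioned on $C(\sigma)$. For samples from this law, $m_1$ and $R_{12}$ therefore have exactly the same distribution.\qed

\begin{lemma}\label{lmean}
We have $\E X_1=N\mu_1+o(\sqrt N)$ and
\[
\int_0^1\E\la D(m_1)+D(R_{12})\ra_t\,dt=o(N^{-1/2}).
\]
\end{lemma}
\proof By (\ref{ibp}) and Lemma~\ref{lnish},
\begin{equation}\label{sumrule}
\E X_1=N\mu_1+\frac{N\beta^2}{4}\int_0^1\E\la D(m_1)+D(R_{12})\ra_t\,dt+o(1).
\end{equation}
Since $D\geq0$, it is enough to prove that $\E X_1\leq N\mu_1+o(\sqrt N)$.

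For $m\geq r$ put $\Delta(m)=X_1(m)-X_1$. By (\ref{sumrule}) and Lemma~\ref{lslice}(ii), $\E\Delta(m)\leq C-cN(m-q)^2$. Concentration then gives
\begin{equation}\label{loc}
\E\la1\{|m_1-q|\geq N^{-0.1}\}\ra_1\leq e^{-cN^{0.6}},
\end{equation}
and by Lemma~\ref{lnish} the same holds for $R_{12}$.

The numbers $e^{\Delta(m)}$ sum to one. So there is a deterministic $m$ for which $\Delta=\Delta(m)$ satisfies
\begin{equation}\label{pigeon}
\P\{\Delta\geq-\log(N+1)\}\geq1/(N+1).
\end{equation}
By concentration, $\Delta\geq-N^{0.55}$ outside an event of negligible probability. Conditioning one or both samples on $\{m(\rho)=m\}$ then increases probabilities by a factor at most $e^{2N^{0.55}}$. Now
\[
|\nabla\Delta|^2=\beta^2N\big(\la R_{12}^p\ra^{(2)}-2\la R_{12}^p\ra^{(1)}+\la R_{12}^p\ra^{(0)}\big),
\]
where the superscript is the number of conditioned samples. By (\ref{loc}) for $R_{12}$, all three averages are $q^p+O(N^{-0.1})$ outside an event of negligible probability. Always $|\nabla\Delta|^2\leq CN$. Hence $\|\Delta-\E\Delta\|_{100}\leq CN^{0.45}$, and
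\[
\P\{|\Delta-\E\Delta|\geq N^{0.47}\}\leq CN^{-2}.
\]
Comparison with (\ref{pigeon}) gives $\E\Delta\geq-2N^{0.47}$. Thus $\E X_1\leq\E X_1(m)+2N^{0.47}$, and Lemma~\ref{lslice}(ii) completes the proof.\qed

\begin{theorem}\label{tclt}
The constants in (\ref{av}) satisfy $v^2\geq a^2>0$. Under $\Q$, the variable $N^{-1/2}\log W(\sigma)$ converges in law to the normal distribution with mean $a\lambda$ and variance $v^2$.
\end{theorem}
\proof Under $\Q$, $\log W(\sigma)$ has the law of $X_1$ for odd $p$ and of $X_1+\log2$ for even $p$. Fix $y\in\mathbb R$ and let $\varphi(t)=\E\exp\{iy(X_t-N\mu_t)/\sqrt N\}$. By (\ref{ibp}) and Lemma~\ref{lmean},
\[
\int_0^1\Big|\varphi'(t)-\frac{y^2\beta^2}{2}(p-1)q^p\varphi(t)\Big|dt\to0 .
\]
By Lemma~\ref{lnish}, $X_0$ differs by $o(1)$ in $L^1$ from a sum of $N$ independent copies of $\log\cosh(h+\sqrt hz)-h/2$. The classical central limit theorem gives the limit of $\varphi(0)$, and hence $\varphi(1)\to e^{-v^2y^2/2}$. Also $\sqrt N\mu_1\to a\lambda$.

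By concentration, ${\rm Var}(X_1)/N\to v^2$. Integration by parts and (\ref{loc}) give ${\rm Cov}(X_1,H(\sigma))=\beta N\E\la m_1^p\ra_1=N(a+o(1))$. Since $H(\sigma)$ has variance $N$, the Cauchy-Schwarz inequality yields $v^2\geq a^2$.\qed

\subsection{Convergence and Limit}

We return to the model without planting. Put
\[
\ell(x)=\Phi\Big(-\frac{x+a\lambda}{v}\Big),\qquad\ell_0=\ell(0).
\]

\begin{theorem}\label{tZ}
For every $p\geq3$, the ratio $L=Z_N/\E Z_N$ converges to $\ell_0=\Phi(-a\lambda/v)$ in probability. For each $\delta>0$, the probability that $L<\ell_0-\delta$ is negligible.
\end{theorem}

The proof rests on three lemmas. Let $\eta=N^{-0.45}$, so that $N\eta^p\leq N^{-0.35}$. For $\ep>0$ put
\begin{align*}
U(\sigma)&=\{\tau:\eta<|R(\sigma,\tau)|\leq\ep\},\\
V(\sigma)&=\{\tau:|R(\sigma,\tau)|>\ep,\ |\bar R(\sigma,\tau)-q|>\ep\}.
\end{align*}
Call $\sigma$ {\it regular} if
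\[
W(\sigma)\geq e^{-N^{0.7}},\qquad w(V(\sigma))\leq e^{-N^{0.8}},\qquad w(U(\sigma))\leq e^{-N^{0.09}},
\]
and let ${\cal I}$ be the set of points that are not regular.

\begin{lemma}\label{lreg}
One can choose $\ep=\ep_N\geq\eta$ tending to zero so that $\E w({\cal I})\leq2e^{-N^{0.09}}$.
\end{lemma}
\proof By (\ref{plant}), $\E w({\cal I})=\Q\{\sigma\in{\cal I}\}$. The first condition fails with $\Q$-probability at most $e^{-cN^{0.4}}$, by Lemma~\ref{lmean} and concentration. For fixed $\ep$ the second fails with probability at most $e^{-c(\ep)N}$, by Lemma~\ref{lslice}(i) and, for even $p$, the symmetry $w(-\tau)=w(\tau)$. So it fails with probability at most $e^{-\sqrt N}$ if $\ep_N\to0$ slowly enough. Finally
\begin{equation}\label{small}
\E_\Q w(U(\sigma))\leq\sum_{\eta<|m|\leq\ep}e^{-Nm^2/2+\beta^2N|m|^p}\leq(N+1)e^{-N^{0.1}/4},
\end{equation}
and Markov's inequality applies.\qed

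This $\ep$ is fixed from now on. Let $\Omega$ be the set of tensors $g$ for which $L\leq e^{N^{0.01}}$ and $w({\cal I})\leq1/N$. Its complement has negligible probability. For fixed $x>0$ define
\[
S_x=\{\sigma\notin{\cal I}:W(\sigma)\leq e^{-x\sqrt N}\},\qquad L_x=w(S_x).
\]
Theorem~\ref{tclt} and (\ref{plant}) give $\E L_x\to\ell(x)$. For $\sigma\in S_x$,
\begin{equation}\label{light}
w\{\tau:|R(\sigma,\tau)|>\ep\}\leq2e^{-x\sqrt N},\qquad w\{\tau:|R(\sigma,\tau)|>\eta\}\leq2e^{-N^{0.09}}.
\end{equation}
A tuple $\bs=(\sigma_1,\ldots,\sigma_J)$ is {\it separated} if $|R(\sigma_i,\sigma_j)|\leq\eta$ for all $i\neq j$. For such a tuple,
\begin{equation}\label{sep}
\E\prod_iw(\sigma_i)=2^{-NJ}\exp\Big\{\beta^2N\sum_{i<j}R(\sigma_i,\sigma_j)^p\Big\}=2^{-NJ}(1+o(1)).
\end{equation}
By (\ref{light}), the tuples in $S_x^J$ that are not separated contribute at most $J^2e^{-N^{0.09}}L_x^{J-1}$ to $L_x^J$. Induction on $J$ shows that every moment of $L_x$ is bounded in $N$.

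\begin{lemma}\label{lstab}
Fix $0<y<x$. Uniformly over tensors $g$ and $g'\in\Omega$ with $|g-g'|\leq\log N$,
\[
L_y(g')\geq(1-o(1))L_x(g)-o(1).
\]
\end{lemma}
\proof Primes indicate quantities computed from $g'$. By (\ref{light}),
\[
\sum_{\sigma,\tau\in S_x}w(\sigma)w(\tau)R(\sigma,\tau)^{2p}\leq(L_x+1)^2\eta^{2p}.
\]
The Cauchy-Schwarz inequality for tensors of order $2p$ gives
\begin{align*}
\sum_{\sigma\in S_x}w(\sigma)(H'(\sigma)-H(\sigma))^2&=N^{1-p}(g'-g)^{\otimes2}\cdot\sum_{\sigma\in S_x}w(\sigma)\sigma^{\otimes2p}\\
&\leq N|g'-g|^2\eta^p(L_x+1)\leq N^{-0.3}(L_x+1).
\end{align*}
Let $T=\{\sigma\in S_x:|H'(\sigma)-H(\sigma)|\leq N^{-0.1}\}$. Then $w'=(1+o(1))w$ on $T$, and $w'(T)\geq(1-o(1))L_x-o(1)$ by Markov's inequality.

By (\ref{tri}) and (\ref{light}), $w'(T\cap B(\rho))\leq3e^{-x\sqrt N}$ for every $\rho$. Hence
\[
\sum_{\sigma\in T}w'(\sigma)W'(\sigma)=\sum_\rho w'(\rho)\,w'(T\cap B(\rho))\leq3e^{N^{0.01}-x\sqrt N}.
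\]
The points of $T$ with $W'(\sigma)>e^{-y\sqrt N}$ therefore have $w'$-mass $o(1)$. So does ${\cal I}'$. The remaining points of $T$ belong to $S_y'$.\qed

\begin{lemma}\label{lconc}
For all $x,\delta>0$, the probability that $|L_x-\ell(x)|>3\delta$ is negligible.
\end{lemma}
\proof Suppose a set $E$ of tensors has probability at least $N^{-k}$ along a subsequence. By concentration of the distance to $E$, all tensors outside a set of negligible probability lie within $\log N$ of $E$.

If this applies to $E=\{L_x>\ell(x)+3\delta\}$, choose $0<y<x$ with $\ell(y)<\ell(x)+\delta$. Lemma~\ref{lstab} gives $L_y\geq\ell(x)+2\delta$ with probability tending to one, which contradicts $\E L_y\to\ell(y)$.

If it applies to $E=\Omega\cap\{L_x<\ell(x)-3\delta\}$, choose $y>x$ with $\ell(y)>\ell(x)-\delta$. Now Lemma~\ref{lstab} gives $L_y\leq\ell(x)-2\delta$ with probability tending to one. Since $L_y$ is bounded in $L^2$, this again contradicts $\E L_y\to\ell(y)$.\qed

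\noindent{\bf Proof of Theorem~\ref{tZ}:} The lower bound follows from $L\geq L_x$ and Lemma~\ref{lconc} with small $x$. On $\Omega$ we have $W(\sigma)\leq L\leq e^{x\sqrt N}$ for all $\sigma$, and so
\[
L-L_x\leq w({\cal I})+w\{\sigma:|\log W(\sigma)|\leq x\sqrt N\}.
\]
By (\ref{plant}) and Theorem~\ref{tclt}, the mean of the right side tends to $\ell(-x)-\ell(x)$. Let $x$ decrease to zero.\qed

\section{Asymptotic Behaviour of the Gibbs Measure}

Let ${\bf P}=(P_1,P_2,\ldots)\in\nabla_\infty$ be the ranked Gibbs weights of the valleys, completed by zeros. Probabilities now include the points $\pi_k$ and any samples from $G$. We write $\sum_{\neq}$ for a sum over distinct indices $i_1,\ldots,i_J$, and
\[
\triangle_J=\{u\in[0,1]^J:|u|_1:=u_1+\cdots+u_J\leq1\}.
\]
The constant (\ref{kappa}) is $\kappa_N=|\ell'(0)|/(\ell_0\sqrt N)$.

\begin{theorem}\label{tP}
The following hold for every $p\geq3$.

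{\rm(i)} Outside an event of negligible probability, two independent samples from $G$ satisfy $|\bar R-q|\leq\ep_N$ if they lie in the same valley, and $|R|\leq N^{-0.45}$ otherwise.

{\rm(ii)} $\kappa_N^{-1}{\bf P}$ converges in law to $(1/\Gamma_1,1/\Gamma_2,\ldots)$.

{\rm(iii)} For every $J\geq1$ and every continuous function $\chi$ on $\triangle_J$,
\[
\kappa_N^{-J}\,\E\sum_{\neq}P_{i_1}^2\cdots P_{i_J}^2\,\chi(P_{i_1},\ldots,P_{i_J})\to\int_{\triangle_J}\chi(u)(1-|u|_1)^{J-1}du .
\]
\end{theorem}

In particular, for fixed $0<\delta<q$, two samples have $|R|>\delta$ with probability asymptotic to $\kappa_N$. At $\beta=\beta_c$ this is $v^{-1}\sqrt{2/(\pi N)}$.

\subsection{Estimates for Several Valleys}

Fix $J$ and define a measure $\Q_J$ on pairs $(g,\bs)$ by
\[
\int\Theta\,d\Q_J=\E\sum_{\bs\ {\rm separated}}w(\sigma_1)\cdots w(\sigma_J)\,\Theta(g,\bs).
\]
Its total mass tends to one by (\ref{sep}). Put $W_i=W(\sigma_i)$ and $Y=N^{-1/2}(\log W_i)_{i\leq J}$. Macroscopic valleys correspond to $Y$ of order $N^{-1/2}$, so we need a local limit theorem for $Y$.

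\begin{lemma}\label{llocal}
There are events ${\cal A}'\subset{\cal A}$ with the following properties.

{\rm(a)} The set where all $\sigma_i$ are regular but ${\cal A}$ fails has negligible $\Q_J$-measure.

{\rm(b)} On ${\cal A}'$, outside a set of negligible measure, $L=\ell_0+\sum_iW_i+o(1)$ uniformly.

{\rm(c)} The restrictions of $\Q_J$ to ${\cal A}'$ and to ${\cal A}\setminus{\cal A}'$ give $Y$ densities $d_N$ and $\tilde d_N$. They satisfy $\sup d_N\leq C$, $\sup\tilde d_N\to0$, and $d_N(y_N)\to|\ell'(0)|^J$ whenever $y_N\to0$.
\end{lemma}
\proof Let $e_i=N^{-p/2}\sigma_i^{\otimes p}$. The Gram matrix of these tensors is $I+o(1)$. Under $\Q_J$, given $\bs$,
\[
g=g^0+\beta\sqrt N\sum_ie_i,\qquad g^0=g^\perp+\sum_is_ie_i,
\]
where $g^0$ is standard Gaussian and $g^\perp$ is orthogonal to all $e_i$. The vector $s$ is centred Gaussian with covariance $I+o(1)$, independently of $g^\perp$. Call $\xi=(\bs,g^\perp)$ {\it admissible} if all $\sigma_i$ are regular for some value of $s$ in the ball $\mathbb B=\{|s|\leq\log N\}$. Let ${\cal A}=\{\xi\mbox{ admissible},\ s\in\mathbb B\}$. Then (a) holds, because $\{s\notin\mathbb B\}$ has negligible measure.

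Moving $s$ within $\mathbb B$ changes each weight by a factor at most $e^{C\sqrt N\log N}$. So on ${\cal A}$, for all $i$ and $j$,
\begin{equation}\label{adm}
w(V(\sigma_j))\leq e^{-N^{0.7}}\min(1,W_i).
\end{equation}

We next describe the mass away from the $\sigma_i$. Let $O$ be the set of $\tau$ with $\max_i|R(\sigma_i,\tau)|\leq\eta$, and $O'$ the set where this maximum lies in $(\eta,\ep]$. Let $K=K(\xi)$ be the weight of $O$ computed from $g^\perp$. For $s\in\mathbb B$, the Hamiltonians of $g$, $g^0$ and $g^\perp$ differ on $O$ by $O(N\eta^p)=o(1)$. The weight of the complement of $O$ computed from $g^0$ has mean $o(1)$. Theorem~\ref{tZ} applied to $g^0$ therefore shows that $K\to\ell_0$ in $\Q_J$-measure. Choose $\delta_N\to0$ with $\Q_J\{|K-\ell_0|>\delta_N\}\to0$, and let ${\cal A}'={\cal A}\cap\{|K-\ell_0|\leq\delta_N\}$.

The sets $O,B(\sigma_1),\ldots,B(\sigma_J)$ are disjoint by (\ref{tri}). Together with $O'$ and the $V(\sigma_i)$ they cover $\Sigma_N$. As in (\ref{small}),
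\[
\int w(O')\,d\Q_J\leq CJ\sum_{\eta<|m|\leq\ep}e^{-Nm^2/2+J\beta^2N|m|^p},
\]
which is negligible. With (\ref{adm}) this proves (b).

Fix an admissible $\xi$ and regard $Y$ as a function of $s\in\mathbb B$. Then
\[
\frac{\partial Y_i}{\partial s_j}=\frac{\beta}{W_i}\sum_{\rho\in B(\sigma_i)}w(\rho)R(\sigma_j,\rho)^p .
\]
If $\rho\in B(\sigma_i)$ lies in none of the $V(\sigma_j)$, then $R(\sigma_i,\rho)^p=q^p+o(1)$ and $|R(\sigma_j,\rho)|\leq\ep$ for $j\neq i$. By (\ref{adm}) the Jacobian matrix is thus $aI+o(1)$, uniformly in $s$ and $\xi$. As $\mathbb B$ is convex, the map $s\mapsto Y$ is injective and bi-Lipschitz with bounded constants. Given $\xi$, the density of $Y$ on $\{s\in\mathbb B\}$ is therefore $a^{-J}\gamma(s(y))+o(1)$ on the image of $\mathbb B$, and zero elsewhere. Here $\gamma$ is the standard Gaussian density, which is $o(1)$ on $\partial\mathbb B$. Integrating over $\xi$, we obtain
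\begin{equation}\label{lip}
\sup d_N\leq C,\qquad\sup\tilde d_N\to0,\qquad|d_N(y)-d_N(y')|\leq C|y-y'|+o(1).
\end{equation}

It remains to identify the limit. Fix $x_1,\ldots,x_J>0$. The events
\[
{\cal A}'\cap\{Y_i\leq-x_i\mbox{ for all }i\}\qquad\mbox{and}\qquad\{\sigma_i\in S_{x_i}\mbox{ for all }i\}
\]
differ by a set of measure $o(1)$. One inclusion follows from (a) and the choice of $\delta_N$. For the other, (b) gives $L\leq2$ on the first event, up to a negligible set, and $\Q_J\{\sigma_i\in{\cal I},L\leq2\}\leq2^{J-1}\E w({\cal I})$. By (\ref{light}), the moment bounds and Lemma~\ref{lconc}, the second event has measure
\[
\E\prod_iL_{x_i}+o(1)\to\prod_i\ell(x_i).
\]
Hence the integral of $d_N$ over any box in the open negative orthant converges to that of $\prod_i|\ell'(-y_i)|$. Taking small boxes close to the origin and using (\ref{lip}) proves (c).\qed

\noindent{\bf Proof of Theorem~\ref{tP}:} Let $\sigma,\tau$ be independent samples from $G$. By Theorem~\ref{tZ} and Lemma~\ref{lreg}, the events $\{L<\ell_0/2\}$, $\{\sigma\in{\cal I}\}$ and $\{\tau\in U(\sigma)\cup V(\sigma)\}$ have negligible probability. Since $A(\sigma)\subset V(\sigma)$, Lemma~\ref{lpivot} shows that
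\begin{equation}\label{cell}
\E\,G(C(\sigma)\triangle B(\sigma))\quad\mbox{is negligible}.
\end{equation}
Part (i) follows.

Let $\chi_N$ be functions on $[0,1]^J$ whose supremum norms and Lipschitz constants grow at most polynomially in $N$. Consider
\[
M_N=\E\sum_{\neq}P_{i_1}\cdots P_{i_J}\,\chi_N(P_{i_1},\ldots,P_{i_J}).
\]
This is the mean of $\chi_N$ at the valley weights of $J$ samples from $G$, on the event that their valleys are distinct. By (i) and (\ref{cell}), at negligible cost we may replace that event by the event that the samples are separated, and the weights by $W_i/L$. By Lemma~\ref{llocal}(a), up to a negligible error,
\begin{equation}\label{MN}
M_N=\int_{{\cal A}\cap\{L\geq\ell_0/2\}}L^{-J}\chi_N(W_1/L,\ldots,W_J/L)\,d\Q_J .
\end{equation}
On ${\cal A}'$ the vector $(W_i)$ has density $N^{-J/2}d_N(N^{-1/2}\log x)\prod_ix_i^{-1}$ at $x\in(0,\infty)^J$, where the logarithm acts on each coordinate. The same holds on ${\cal A}\setminus{\cal A}'$ with $\tilde d_N$.

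For (iii), take $\chi_N(u)=\chi(u)\prod_iu_i$ with $\chi$ Lipschitz. Since $L\geq\max(\ell_0/2,W_i)$, the integrand in (\ref{MN}) is at most $C\prod_iW_i(1+W_i)^{-2}$. Lemma~\ref{llocal} and dominated convergence give
\[
N^{J/2}M_N\to|\ell'(0)|^J\int_{(0,\infty)^J}\chi\Big(\frac{x}{\ell_0+|x|_1}\Big)\frac{dx}{(\ell_0+|x|_1)^{2J}}.
\]
The substitution $x=\ell_0u/(1-|u|_1)$ has Jacobian $\ell_0^J(1-|u|_1)^{-J-1}$, and turns this into (iii). Continuous $\chi$ follow by uniform approximation.

For (ii), let $\chi$ be bounded and Lipschitz on $[0,\infty)^J$, vanishing unless $\min_iu_i\geq\delta$. Take $\chi_N(u)=\chi(u/\kappa_N)/\prod_iu_i$. The integrand in (\ref{MN}) is now $\chi((W_i/L\kappa_N)_i)/\prod_iW_i$. Substitute $W_i=\ell_0\kappa_Nu_i$. The integrand vanishes unless all $u_i\geq\delta/2$, and for fixed $u$ the argument of $d_N$ tends to zero. Dominated convergence gives
\[
\E\sum_{\neq}\chi(P_{i_1}/\kappa_N,\ldots,P_{i_J}/\kappa_N)\to\int\chi(u)\prod_i\frac{du_i}{u_i^2}.
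\]
So on each half-line $[\delta,\infty)$, all factorial moment measures of the points $P_i/\kappa_N$ converge to those of the Poisson process with intensity $u^{-2}du$. The ranked points of that process are $1/\Gamma_i$, and (ii) follows.\qed

\subsection{Large Deviations for the Gibbs Weights}

\begin{theorem}\label{tLD}
Let $J\geq1$, $\delta>0$, and let $E$ be a subset of $\{u\in\triangle_J:u_1>\cdots>u_J>\delta\}$ whose boundary has Lebesgue measure zero. Then
\begin{equation}\label{exact}
\kappa_N^{-J}\,\P\{(P_1,\ldots,P_J)\in E\}\to\int_E\frac{(1-|u|_1)^{J-1}}{u_1^2\cdots u_J^2}\,du .
\end{equation}
The laws of ${\bf P}$ satisfy a large deviation principle on $\nabla_\infty$ with speed $\frac12\log N$ and good rate function
\[
I(u)=\#\{i:u_i>0\}.
\]
\end{theorem}
\proof Theorem~\ref{tP}(iii) with $\chi=1$ gives, for every $J$ and $\delta$,
\begin{equation}\label{upper}
\P\{P_J\geq\delta\}\leq C_{J,\delta}\,\kappa_N^J .
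\end{equation}
The number of distinct tuples with $(P_{i_1},\ldots,P_{i_J})\in E$ is at most $\delta^{-J}$. On $\{P_{J+1}<\delta\}$ it equals the indicator of $\{(P_1,\ldots,P_J)\in E\}$. Hence (\ref{exact}) follows from Theorem~\ref{tP}(iii) and from (\ref{upper}) with $J+1$ in place of $J$.

The space $\nabla_\infty$ is compact and $I$ is lower semicontinuous, so it is enough to prove local bounds. If $u_J>0$, then $u$ has a neighbourhood of probability $O(N^{-J/2})$ by (\ref{upper}). Suppose $I(u)=J$ with $1\leq J<\infty$. Every neighbourhood of $u$ contains a set
\[
\{x\in\nabla_\infty:(x_1,\ldots,x_J)\in E,\ x_{J+1}<\delta\},
\]
where $E$ is a small open box as in the statement. By (\ref{exact}) and (\ref{upper}) its probability is at least $cN^{-J/2}$. Finally ${\bf P}\to0$ in probability, which covers $J=0$.\qed

\section{Concluding Remarks}

By Pitman's sampling formula \cite{Pit}, the limits in Theorem~\ref{tP}(iii) are those of $PD(\alpha,0)$ as $\alpha\to1$, with $1-\alpha$ in place of $\kappa_N$. The valley picture of \cite{FGZ} is therefore correct for a finite spin glass with correlated energies. The small parameter does not vanish at $\beta_c$, however: it stays of order $N^{-1/2}$ across the window. As $\lambda\to\infty$, the constant $\sqrt N\kappa_N$ is asymptotic to $a\lambda/v^2$. For the REM one has $q=1$ and $a=v=\beta_c$, and this matches $1-\alpha=1-\beta_c/\beta$. The conclusions do not depend on the choice of $r$ or on the pivot rule, since the proof of Theorem~\ref{tP} uses the partition only through (\ref{cell}).

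The results have a statistical reading. Suppose one observes a tensor that is either standard Gaussian, or standard Gaussian plus $\beta N^{(1-p)/2}\sigma^{\otimes p}$ with $\sigma$ uniform on $\Sigma_N$. The likelihood ratio is $L$. By Theorem~\ref{tZ}, the total variation distance between the two laws is
\[
\E(1-L)^+\to\Phi(a\lambda/v).
\]
This interpolates between the limits $0$ and $1$ found in \cite{Chen}. At the threshold, the smallest possible sum of the two error probabilities of a test tends to $1/2$. Next, Lemma~\ref{llocal} with $J=1$ gives $L-W(\sigma)\to\ell_0$ in $\Q$-probability. By Theorem~\ref{tclt}, the posterior mass $W(\sigma)/L$ of $B(\sigma)$ then converges in law to a Bernoulli variable with mean $\Phi(a\lambda/v)$. By Lemma~\ref{lreg}, the overlap $\bar R$ with $\sigma$ is $q+o(1)$ on almost all of this mass and $o(1)$ on almost all of the rest. The minimal mean square error for estimating $N^{-p/2}\sigma^{\otimes p}$ is one minus the mean of $R^p$ between $\sigma$ and a posterior sample, so it tends to
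\[
1-q^p\,\Phi(a\lambda/v).
\]

Some questions are not settled here. We have not determined the fluctuations of $L$ around its limit; the REM result of \cite{BKL} and Theorem~\ref{tP}(ii) suggest a stable component of index one at scale $N^{-1/2}$. We expect similar theorems for spherical and mixed models with a discontinuous transition, but our proofs use the inequalities $q>1/2$ and $D_q\geq0$ of Lemma~\ref{lq}. The passage from the window to a fixed temperature below $T_c$ would require moderate deviations in Theorem~\ref{tclt}.

\begin{thebibliography}{99}
\bibitem{AC} D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase transitions. {\it Proc. 49th IEEE FOCS} (2008), 793--802.
\bibitem{ACN} N. Ailon, M. Charikar and A. Newman. Aggregating inconsistent information: ranking and clustering. {\it J. ACM} {\bf 55} (2008), Article 23.
\bibitem{BKL} A. Bovier, I. Kurkova and M. L\"owe. Fluctuations of the free energy in the REM and the $p$-spin SK models. {\it Ann. Probab.} {\bf 30} (2002), 605--651.
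\bibitem{BS} A. Bovier and A. Schertzer. Fluctuations of the free energy in $p$-spin SK models on two scales. {\it Probab. Theory Related Fields} {\bf 189} (2024).
\bibitem{Chen} W.-K. Chen. Phase transition in the spiked random tensor with Rademacher prior. {\it Ann. Statist.} {\bf 47} (2019), 2734--2756.
\bibitem{Der} B. Derrida. Random-energy model: an exactly solvable model of disordered systems. {\it Phys. Rev. B} {\bf 24} (1981), 2613--2626.
\bibitem{EK} A. El Alaoui and F. Krzakala. Estimation in the spiked Wigner model: a short proof of the replica formula. {\it Proc. IEEE ISIT} (2018).
\bibitem{EMS} A. El Alaoui, A. Montanari and M. Sellke. Shattering in pure spherical spin glasses. arXiv:2307.04659.
\bibitem{FGZ} S. Feng, F. Gao and Y. Zhou. Limit theorems associated with the Pitman-Yor process. {\it Adv. in Appl. Probab.} {\bf 49} (2017), 581--602.
\bibitem{FZ} S. Feng and Y. Zhou. Asymptotic behaviour of Poisson-Dirichlet distribution and random energy model. In {\it XI Symposium on Probability and Stochastic Processes}, Birkh\"auser, 2015.
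\bibitem{Gar} E. Gardner. Spin glasses with $p$-spin interactions. {\it Nuclear Phys. B} {\bf 257} (1985), 747--765.
\bibitem{GM} D. J. Gross and M. M\'ezard. The simplest spin glass. {\it Nuclear Phys. B} {\bf 240} (1984), 431--452.
\bibitem{Gue} F. Guerra. Sum rules for the free energy in the mean field spin glass model. {\it Fields Inst. Commun.} {\bf 30} (2001), 161--170.
\bibitem{GT} F. Guerra and F. L. Toninelli. Central limit theorem for fluctuations in the high temperature region of the Sherrington-Kirkpatrick spin glass model. {\it J. Math. Phys.} {\bf 43} (2002), 6224--6237.
\bibitem{JLM} A. Jagannath, P. Lopatto and L. Miolane. Statistical thresholds for tensor PCA. {\it Ann. Appl. Probab.} {\bf 30} (2020), 1910--1933.
\bibitem{LML} T. Lesieur, L. Miolane, M. Lelarge, F. Krzakala and L. Zdeborov\'a. Statistical and computational phase transitions in spiked tensor estimation. {\it Proc. IEEE ISIT} (2017).
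\bibitem{Pan} D. Panchenko. A note on Talagrand's positivity principle. {\it Electron. Commun. Probab.} {\bf 12} (2007), 401--410.
\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. {\it Lecture Notes in Math.} {\bf 1206} (1986), 167--241.
\bibitem{Pit} J. Pitman. {\it Combinatorial Stochastic Processes}. Lecture Notes in Math. {\bf 1875}, Springer, 2006.
\bibitem{Tal} M. Talagrand. {\it Spin Glasses: A Challenge for Mathematicians}. Springer, 2003.
\bibitem{Zhou} Y. Zhou. On the Gardner transition in the Ising pure $p$-spin glass II. arXiv:2608.06523 (2026).
\end{thebibliography}

\end{document}
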